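\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{\bf A short proof of positive Ricci curvature for vector bundles over nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belegradek and Wei proved that the sum of sufficiently many copies of a complex line bundle over a nilmanifold carries a complete metric of positive Ricci curvature. We give a short proof that computes no component of a Ricci tensor. The number of copies needed depends only on the dimension of the base, and the method extends to all vector bundles of large rank.
\end{abstract}

\section{Introduction}

Every complete open manifold with $\sec\ge 0$ is a vector bundle over a closed one, by the work of J.~Cheeger and D.~Gromoll, but not every such bundle occurs. Over a torus, for instance, the bundle must be trivial on some finite cover~\cite{OW}. I.~Belegradek and G.~Wei~\cite{BW} discovered that this obstruction does not apply to metrics with $\Ric>0$.

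By a {\it nilmanifold} we mean a quotient $\Gamma\backslash G$, compact or not, where $G$ is a simply-connected nilpotent Lie group and $\Gamma\le G$ is discrete. We write $E(\xi)$ for the total space of a vector bundle $\xi$, and $k\xi$ for the $k$-fold Whitney sum. Our purpose is to give a simple proof of the following.

\begin{thm}\label{main}
For each $n$ there is a number $K(n)$ with the following property. If $L$ is a complex line bundle over an $n$-dimensional nilmanifold and $k\ge K(n)$, then $E(kL)$ has a complete Riemannian metric with $\Ric>0$.
\end{thm}

This is the main theorem of~\cite{BW}, except that there the bound on $k$ depends on the nilmanifold and on $L$. It also contains the technical version \cite[Theorem 6.1]{BW}, in which one bound serves all tensor powers of $L$.

The same authors later showed~\cite{BW2} that $E(\xi)\times\R^p$ admits a complete metric with $\Ric>0$ for any vector bundle $\xi$ over a large class of bases, including compact nilmanifolds, once $p$ exceeds a bound depending on $\xi$. With one more estimate our argument removes that dependence for nilmanifolds.

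\begin{thm}\label{general}
For each $n$ there is a number $p(n)$ such that the total space of every real vector bundle of rank $\ge p(n)$ over an $n$-dimensional nilmanifold has a complete Riemannian metric with $\Ric>0$.
\end{thm}

For tori, this answers \cite[Question 1.3]{BW} in all but finitely many ranks.

Let us explain what is borrowed and where the simplification lies. As in~\cite{BW}, we write $E(kL)=(P\times\C^k)/S^1$, where $P$ is the circle bundle of $L$. The metric on $P\times\C^k$ is, up to the choice of frame and exponents, that of Wei~\cite{W}. It combines the warping of P.~Nabonnand and L.~B\'erard-Bergery~\cite{Nab,BB} with M.~Gromov's almost flat metrics~\cite{Gro}. The difficulty is that $\Ric>0$ need not pass to the base of a Riemannian submersion~\cite{PW}. In~\cite{BW} this is overcome by computing the O'Neill tensors and the mean curvature of the orbits, and then estimating the Ricci tensor of the quotient entry by entry.

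We observe instead that Wei's metric satisfies a stronger condition, which does pass to quotients. A manifold has $\Ric_m>0$ if $\sum_{j=1}^m\sec(Z,Z_j)>0$ for all orthonormal vectors $Z,Z_1,\dots,Z_m$ (see e.g.~\cite{Sh}). It is a well-known consequence of O'Neill's inequality that the base of a Riemannian submersion inherits this condition if its dimension exceeds $m$ (see~\cite{EPW}). The negative curvature of $P\times\C^k$ comes only from $P$ and the radial direction, and their dimension is fixed. We deduce that $P\times\C^k$ has $\Ric_m>0$ {\it with $m$ independent of $k$}. So the quotient has $\Ric>0$ as soon as its dimension exceeds $m$. Nothing about the orbits has to be computed, and we do not need to know that $P$ is a nilmanifold.

Section~\ref{sec: metric} describes the metric, Section~\ref{sec: curv} estimates its curvature, and Section~\ref{sec: bundle} proves Theorem~\ref{main}. The appendix is used only for Theorem~\ref{general}.

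\section{Choosing the metric}\label{sec: metric}

Let $P$ be a principal circle bundle over a compact nilmanifold $N=\Gamma\backslash G$ of dimension $n$. By nilpotency, the Lie algebra $\mathfrak g$ of $G$ has a basis $e_1,\dots,e_n$ with $[\mathfrak g,e_i]\subset\mathrm{span}\{e_l: l>i\}$. As left-invariant vector fields, the $e_i$ descend to $N$. Let $X_1,\dots,X_n$ be their horizontal lifts for some connection on $P$, and let $X_{n+1}$ generate the circle action.

Write $[X_i,X_j]=\sum_l c_{ij}^lX_l$. The field $X_{n+1}$ commutes with every $X_i$ and annihilates every $c_{ij}^l$. For $i,j,l\le n$ the $c_{ij}^l$ are the structure constants of $\mathfrak g$. Hence
\begin{equation}\label{triang}
c_{ij}^l=0\ \text{ unless } i,j<l,\qquad
X_sc_{ij}^l=0\ \text{ unless } i,j,s<l.
\end{equation}
Put $a_i=4^i$, so that
\begin{equation}\label{weights}
a_i+a_j-a_l<a_i+a_j+a_s-a_l\le -2\quad\text{whenever } i,j,s<l.
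\end{equation}
Replacing each $X_i$ by $\lambda^{a_i}X_i$ multiplies $c_{ij}^l$ by $\lambda^{a_i+a_j-a_l}$, and $X_sc_{ij}^l$ by $\lambda^{a_i+a_j+a_s-a_l}$. Since $P$ is compact, by taking a large constant $\lambda$ we may assume that
\begin{equation}\label{norm}
|c_{ij}^l|\le 1,\qquad |X_sc_{ij}^l|\le 1.
\end{equation}

Let $r$ be the Euclidean norm on $\R^p$, $p\ge2$, and set
\[
\rho=\sqrt{1+r^2},\qquad f=r/\sqrt{\rho},\qquad Y_i=\rho^{a_i}X_i .
\]
Let $g_r$ be the metric on $P$ in which the $Y_i$ are orthonormal. We give $M=P\times\R^p$ the metric
\[
g=g_r+dr^2+f^2ds^2,
\]
where $ds^2$ is the metric of the unit sphere $S=S^{p-1}$. It is smooth at $r=0$, because $\rho$ and $r\,dr$ are smooth on $\R^p$ and
\[
dr^2+f^2ds^2=\frac{dr^2+r^2ds^2}{\rho}+\frac{(r\,dr)^2}{\rho(\rho+1)}.
\]
It is complete, because $r$ is proper and $1$-Lipschitz. It is invariant under $S^1\times O(p)$. The dense subset $\{r>0\}$ of $M$ is the warped product $B\times_fS$, where
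\[
B=\bigl(P\times(0,\infty),\ g_r+dr^2\bigr).
\]
Note that $B$ does not depend on $p$.

\section{Estimating sectional curvature}\label{sec: curv}

Throughout the paper, constants implicit in $O(\cdot)$ depend only on $n$.

\begin{lem}\label{base}
There is $C=C(n)>0$ such that $\sec_B\ge -C\rho^{-2}$.
\end{lem}

\begin{proof}
Adding $Y_0=\partial_r$ to the $Y_i$ gives an orthonormal frame on $B$, with brackets
\[
[Y_0,Y_i]=a_i\,r\rho^{-2}\,Y_i,\qquad
[Y_i,Y_j]=\sum_l\rho^{a_i+a_j-a_l}c_{ij}^l\,Y_l\qquad(i,j\ge1).
\]
The functions $\gamma_{ij}^l=\lp[Y_i,Y_j],Y_l\rp$ therefore satisfy, for all indices $\ge0$,
\begin{equation}\label{gamma}
\gamma_{ij}^l=O(\rho^{-1}),\qquad Y_s\gamma_{ij}^l=O(\rho^{-2}).
\end{equation}
For the first kind of bracket this holds because $r\le\rho$ and $(r\rho^{-2})'=(1-r^2)\rho^{-4}$. For the second it follows from (\ref{triang})--(\ref{norm}), since $|\rho'|\le1$ and $Y_s\gamma_{ij}^l=\rho^{a_i+a_j+a_s-a_l}X_sc_{ij}^l$ for $s\ge1$.

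By Koszul's formula, the functions $\Gamma_{ij}^l=\lp\nabla_{Y_i}Y_j,Y_l\rp$ equal $\frac12(\gamma_{ij}^l-\gamma_{jl}^i+\gamma_{li}^j)$, so they also satisfy (\ref{gamma}). Thus every term of
\[
\lp R(Y_i,Y_j)Y_s,Y_l\rp=Y_i\Gamma_{js}^l-Y_j\Gamma_{is}^l
+\sum_t\bigl(\Gamma_{js}^t\Gamma_{it}^l-\Gamma_{is}^t\Gamma_{jt}^l-\gamma_{ij}^t\Gamma_{ts}^l\bigr)
\]
is $O(\rho^{-2})$.
\end{proof}

\begin{lem}\label{count}
For any orthonormal vectors $Z,Z_1,\dots,Z_m$ at a point of $M$,
\[
4\rho^2\sum_{j=1}^m\sec(Z,Z_j)\ \ge\ m-(4C+1)\dim B .
\]
\end{lem}

\begin{proof}
By continuity we may assume $r>0$. We use the standard curvature formula for a warped product~\cite[\S7]{BO}. It says that the curvature operator of $B\times_fS$ preserves the orthogonal splitting
\[
\Lambda^2TB\ \oplus\ (TB\wedge TS)\ \oplus\ \Lambda^2TS .
\]
On the first summand it is the curvature operator of $B$, on the second it is $x\wedge u\mapsto -f^{-1}(\nabla_x\nabla f)\wedge u$, and on the third it is multiplication by $(1-|\nabla f|^2)/f^2$.

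The Hessian of $f$ on $B$ is $f''dr^2+\frac12f'\,\partial_rg_r$, with eigenvalues $f''$ and $-a_ir\rho^{-2}f'$. Also $0<f'/f=(2+r^2)/(2r\rho^2)\le 1/r$. So the eigenvalues of the curvature operator on the last two summands are
\[
-\frac{f''}{f}=\frac{6+r^2}{4\rho^4},\qquad
\frac{a_irf'}{\rho^2f}=\frac{a_i(2+r^2)}{2\rho^4},\qquad
\frac{1-(f')^2}{f^2}\ge\frac{\rho-1}{r^2}=\frac1{\rho+1}.
\]
Each of them is at least $1/(4\rho^2)$.

Let $z,z_j$ be the orthogonal projections of $Z,Z_j$ to $TB$. The unit bivector $Z\wedge Z_j$ has component $z\wedge z_j$ in $\Lambda^2TB$, so Lemma~\ref{base} gives
\[
4\rho^2\sec(Z,Z_j)\ \ge\ -4C|z\wedge z_j|^2+\bigl(1-|z\wedge z_j|^2\bigr)\ \ge\ 1-(4C+1)|z_j|^2 .
\]
Now sum over $j$. Since the $Z_j$ are orthonormal,
\[
\sum_j|z_j|^2=\sum_{i\ge0}\sum_j\lp Y_i,Z_j\rp^2\le\sum_{i\ge0}|Y_i|^2=\dim B.\qedhere
\]
\end{proof}

\section{Passing to the vector bundle}\label{sec: bundle}

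\begin{proof}[Proof of Theorem~\ref{main}]
By a theorem of Mal'cev~\cite{Mal}, the base is diffeomorphic to $N_c\times\R^q$ for some compact nilmanifold $N_c$. So $L$ is pulled back from $N_c$, and hence also from the compact $n$-dimensional nilmanifold $N_c\times T^q$ via the covering $N_c\times\R^q\to N_c\times T^q$. Complete metrics with $\Ric>0$ lift to covers, so we may assume that the base is compact.

Let $P$ be the unit circle bundle of $L$, and give $M=P\times\C^k$ the metric of Section~\ref{sec: metric} with $p=2k$. The circle acts freely and isometrically on $M$ by $\zeta(e,w)=(\zeta e,\zeta^{-1}w)$. The map $(e,w)\mapsto(w_1e,\dots,w_ke)$ identifies the quotient with $E(kL)$. Thus $E(kL)$ gets a complete metric for which $M\to E(kL)$ is a Riemannian submersion.

Put $m=n+2k-1$. Extend any unit tangent vector $\check Z$ of $E(kL)$ to an orthonormal basis $\check Z,\check Z_1,\dots,\check Z_m$, and let $Z,Z_1,\dots,Z_m$ be the horizontal lifts at a point of $M$. O'Neill's inequality~\cite{ON} states that $\sec(\check Z,\check Z_j)\ge\sec(Z,Z_j)$. By Lemma~\ref{count},
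\[
\Ric(\check Z,\check Z)\ \ge\ \sum_{j=1}^m\sec(Z,Z_j)\ \ge\ \frac{n+2k-1-(4C+1)(n+2)}{4\rho^2}.
\]
This is positive for all $k\ge K(n):=(2C+1)(n+2)$.
\end{proof}

\appendix
\section{Arbitrary vector bundles over nilmanifolds}

Only Lemma~\ref{base} needs a new argument when the structure group is not abelian. The brackets of vertical fields are then large, but they enter the sectional curvature through a positive square. The same phenomenon underlies the almost nonnegatively curved bundle metrics of K.~Fukaya and T.~Yamaguchi~\cite{FY}.

\begin{proof}[Proof of Theorem~\ref{general}]
As in Section~\ref{sec: bundle}, we may assume that the base is compact. A bundle $\xi$ of rank $p\ge n$ is the sum of a rank $n$ bundle and a trivial one, since a generic section of a bundle of rank $>n$ has no zeros. Hence $E(\xi)=(P\times\R^p)/O(n)$ for a principal $O(n)$-bundle $P$, where $O(n)\subset O(p)$. Put $d=\dim P=n(n+1)/2$.

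Define $X_i$ and $a_i$ for $i\le n$ as before. Let $X_{n+1},\dots,X_d$ be the fundamental fields of a basis of $\mathfrak o(n)$ that is orthonormal for an $\mathrm{Ad}$-invariant inner product, and put $a_i=4^{n+1}$ for $i>n$. Then $[X_i,X_j]=0$ for $i\le n<j$. After the same rescaling as before, (\ref{triang})--(\ref{norm}) hold for $i,j,s\le n$ and all $l$. Define $Y_i$, $g$ and $B$ as in Section~\ref{sec: metric}, and let $Y_0=\partial_r$. The metric $g$ is invariant under $O(n)\times O(p)$.

It suffices to show that $\sec_B\ge-C\rho^{-2}$ with $C=C(n)$. Indeed, the proof of Lemma~\ref{count} then applies unchanged, and O'Neill's inequality gives $\Ric>0$ on $E(\xi)$ once $n+p-1>(4C+1)(d+1)$.

Define tensors $T$ and $b$ on $B$ by $[Y_i,Y_j]=T(Y_i,Y_j)+b(Y_i,Y_j)$, where $b(Y_i,Y_j)=0$ if $i,j>n$, and $T(Y_i,Y_j)=0$ otherwise. By $\mathrm{Ad}$-invariance, $\lp T(\cdot,\cdot),\cdot\rp$ is totally skew. As in (\ref{gamma}), the components of $b$ are $O(\rho^{-1})$, and their derivatives along $Y_0,\dots,Y_n$ are $O(\rho^{-2})$.

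Let $X,Y$ be orthonormal fields with constant coefficients in the frame $Y_0,\dots,Y_d$. Koszul's formula and the definition of curvature give
\begin{equation}\label{sec formula}
\begin{split}
\sec(X,Y)={}&X\lp[X,Y],Y\rp+Y\lp[Y,X],X\rp\\
&-\lp\nabla_XX,\nabla_YY\rp+\lp\nabla_XY,\nabla_YX\rp-\lp\nabla_{[X,Y]}Y,X\rp .
\end{split}
\end{equation}
Put $\tau=T(X,Y)$ and $\epsilon=|\tau|\rho^{-1}+\rho^{-2}$. Then $[X,Y]=\tau+O(\rho^{-1})$. By Koszul's formula again, $\nabla_ZY=\frac12T(Z,Y)+O(|Z|\rho^{-1})$ for every vector $Z$, and likewise for $\nabla_ZX$. So, up to errors $O(\epsilon)$, the three terms in the second line of (\ref{sec formula}) contribute $0$, $-\frac14|\tau|^2$ and $\frac12|\tau|^2$.

For the first line, write $X=x+u$ and $Y=y+v$, where $x,y$ are combinations of $Y_0,\dots,Y_n$ and $u,v$ are combinations of $Y_{n+1},\dots,Y_d$. Thus $[u,v]=\tau$. The function $\phi=\lp[X,Y],Y\rp$ equals $\lp b(X,Y),Y\rp$, so $x\phi=O(\rho^{-2})$. Moreover, $\phi$ differs from $\lp[x,y],v\rp$ by a function of $r$ alone. On each level set of $r$, the field $u$ is a fundamental field of the $O(n)$-action, and this action preserves both the metric and $[x,y]$. Hence
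\[
u\phi=\lp[x,y],[u,v]\rp=O(|\tau|\rho^{-1}).
\]
So the first term of (\ref{sec formula}) is $O(\epsilon)$, and by symmetry so is the second. Altogether, for some $C_1=C_1(n)$,
\[
\sec(X,Y)\ \ge\ \tfrac14|\tau|^2-C_1|\tau|\rho^{-1}-C_1\rho^{-2}\ \ge\ -(C_1^2+C_1)\rho^{-2}.\qedhere
\]
\end{proof}

\end{document}
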